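\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\bf Z}}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\LAM}{{\bf\Lambda}}
\newcommand{\Om}{\widetilde{\Omega}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\vv}{{\bf v}}
\newcommand{\ww}{{\bf w}}
\newcommand{\nn}{{\bf n}}
\newcommand{\ee}{{\mathfrak e}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\cc}{{\mathfrak c}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{A degree count for the Borcherds $\Phi$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

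\begin{abstract}
Kawaguchi, Mukai and Yoshikawa expressed the Borcherds $\Phi$-function of an Enriques surface through two resultants and a period integral. We give a short proof of their formula, with its exact constant, by showing that the value of $\Phi^{2}$ on the residue $2$-form is a polynomial in the coefficients of the equations and computing its degree.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

In \cite{B96}, Borcherds constructed an automorphic form $\Phi$ of weight $4$ on the period domain of Enriques surfaces, whose role resembles that of the Dedekind $\eta$-function for elliptic curves. Up to a constant, $\eta^{24}$ is the discriminant of a Weierstrass cubic times the twelfth power of a period. Kawaguchi--Mukai--Yoshikawa \cite{KMY} proved that $\Phi^{2}$ is likewise a product of two resultants times the eighth power of a period. Our aim is to give a simpler proof of their theorem.

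Let $V\cong\CC^{36}$ be the space of pairs $(A,B)$, where $A=(f_{1},g_{1},h_{1})$ is a triple of quadratic forms in $x_{1},x_{2},x_{3}$ and $B=(f_{2},g_{2},h_{2})$ is a triple of quadratic forms in $x_{4},x_{5},x_{6}$. Put $(f,g,h)=A+B$ and
$$
X_{(A,B)}=\{f=g=h=0\}\subset\PP^{5},
\qquad
Y_{(A,B)}=X_{(A,B)}/\iota,
$$
where $\iota$ changes the signs of $x_{4},x_{5},x_{6}$. Let $R$ be the resultant of three ternary quadratic forms. It is an irreducible homogeneous polynomial of degree $12$, it vanishes exactly when the forms have a common zero in $\PP^{2}$, and $R(x_{1}^{2},x_{2}^{2},x_{3}^{2})=1$ \cite[Chap.\,13]{GKZ}.

As in \cite[Sect.\,3.1]{KMY}, the pair $(A,B)$ is called {\em admissible} when $R(A)R(B)\neq0$ and the scheme $X_{(A,B)}$ is a surface with at most rational double points (RDP's). In this case the minimal resolution $\Xt_{(A,B)}$ is a $K3$ surface on which $\iota$ acts freely, so $Y_{(A,B)}$ is an Enriques surface with at most RDP's. The residue
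$$
\omega=\omega_{(A,B)}=\frac{dx_{1}\wedge\cdots\wedge dx_{5}}{df\wedge dg\wedge dh}
\qquad(\text{in the chart }x_{6}=1)
$$
extends to a nowhere vanishing holomorphic $2$-form on $\Xt_{(A,B)}$. Let $\|\Phi(Y_{(A,B)})\|$ be the Petersson norm of $\Phi$ at the period of $\Xt_{(A,B)}/\iota$ (cf.\ Sect.~\ref{sec:Phi}). The main theorem of \cite{KMY} is the following.

\begin{theorem}[{\cite[Ths.\,1.1 and 3.1]{KMY}}]
\label{thm:1}
Every admissible $(A,B)$ satisfies
$$
\|\Phi(Y_{(A,B)})\|^{2}
=
|R(A)R(B)|\left(\frac{2}{\pi^{4}}\int_{X_{(A,B)}}\omega\wedge\overline{\omega}\right)^{4}.
$$
\end{theorem}

A less precise formula had been found by Maillot--R\"ossler \cite{MR}. Our argument gives at the same time the version without absolute values. Let $H_{-}$ be the anti-$\iota$-invariant sublattice of $H^{2}(\Xt_{(A,B)},\ZZ)$. The {\em level} of a primitive isotropic vector $\vv\in H_{-}$ is the positive generator $\ell\in\{1,2\}$ of $\langle\vv,H_{-}\rangle$. The lattice $\MM_{\ell}$, the cone ${\mathcal C}_{\ell}^{+}$ and the expansion $\Phi_{\ell}$ of $\Phi$ at the level $\ell$ cusp are recalled in Sect.~\ref{sec:Phi}.

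\begin{theorem}[{cf.\ \cite[Ths.\,1.2 and 4.1]{KMY}}]
\label{thm:2}
Let $(A,B)$ be admissible. Let $\vv,\vv'\in H_{-}$ be primitive isotropic vectors of level $\ell$ with $\langle\vv,\vv'\rangle=\ell$, let $L\subset H_{-}$ be their orthogonal complement, and let $z$ be the orthogonal projection of $\omega/\langle\omega,\vv\rangle$ to $L\otimes\CC$. There is an isometry $\alpha\colon L\to\MM_{\ell}$ with $\Im\alpha(z)\in{\mathcal C}_{\ell}^{+}$. For every such $\alpha$, the point $\alpha(z)$ represents the period of $Y_{(A,B)}$, and
$$
\Phi_{\ell}(\alpha(z))^{2}=R(A)R(B)\left(\frac{2}{\pi^{2}}\int_{\vv^{\lor}}\omega\right)^{8},
$$
where $\vv^{\lor}$ is the Poincar\'e dual of $\vv$.
\end{theorem}

The relations with theta functions in \cite[Sects.\,5, 6]{KMY} are applications of Theorem~\ref{thm:1}, and we do not revisit them.

The proof in \cite{KMY} compares two currents on a Grassmannian. It needs the order of vanishing of $\|\Phi\|$ along $R(A)R(B)=0$, which comes from a transversality theorem for the period map of a degeneration \cite[Th.\,2.3]{KMY}. The phase is then studied separately, and the constants are found from the products for $\Phi$ at both cusps and a computation with theta constants for nine involutions.

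We work instead with the number $P(A,B)=\Phi(\omega_{(A,B)})^{2}$, regarding $\Phi$ as a function on the cone over the period domain. By continuity of periods and Hartogs' theorem, $P$ is an entire function on $V$. It has degree $12$ in $A$ and in $B$, and it does not vanish at admissible points. This forces $P=\cc\,R(A)R(B)$ for a constant $\cc$. No order of vanishing has to be computed, and neither currents nor phases appear. A single limit then gives $\cc$; the only integral to be evaluated is $\int_{0}^{\pi/2}d\theta$.

Turning automorphic forms into polynomial invariants is a classical idea (Igusa \cite{Igusa}; see also Looijenga \cite{Loo}), and our degree count is modeled on the proof of Klein's formula for plane quartics by Lachaud--Ritzenthaler--Zykin \cite{LRZ}. We use no result of \cite{KMY}, but we keep three of its devices: simultaneous resolution, the use of diagonal quadrics to bound a codimension, and the evaluation of the constant on Kummer surfaces of product type, where the non-vanishing of the constant identifies the cusp.

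Section~\ref{sec:Phi} collects the properties of $\Phi$ that we need. In Section~\ref{sec:poly}, we identify $P$. In Section~\ref{sec:proofs}, we deduce Theorems~\ref{thm:1} and~\ref{thm:2}. The constant is computed in Section~\ref{sec:const}.

\section{The Borcherds $\Phi$-function and its square}
\label{sec:Phi}

\subsection{The period domain and Borcherds' theorem}
Let $\LAM=\UU(2)\oplus\UU\oplus\EE_{8}(2)$ be the Enriques lattice, of signature $(2,10)$. Fix one of the two components $\Om^{+}$ of
$$
\Om=\{Z\in\LAM\otimes\CC;\ \langle Z,Z\rangle=0,\ \langle Z,\overline{Z}\rangle>0\},
$$
and let $O^{+}(\LAM)\subset O(\LAM)$ be its stabilizer. If $Z\in\Om$ and $\vv\in\LAM\setminus\{0\}$ is isotropic, then $\langle Z,\vv\rangle\neq0$, because the orthogonal complement of $\Re Z$ and $\Im Z$ is negative-definite.

For $\ell=1,2$, write $\LAM=\UU(\ell)\oplus\MM_{\ell}$ with $\MM_{\ell}=\UU(2/\ell)\oplus\EE_{8}(2)$, and let $\ee_{\ell},\ff_{\ell}$ be isotropic generators of $\UU(\ell)$ with $\langle\ee_{\ell},\ff_{\ell}\rangle=\ell$. Every primitive isotropic vector of $\LAM$ is $O(\LAM)$-equivalent to $\ee_{1}$ or $\ee_{2}$ \cite[Prop.\,4.5]{Sterk}. The map
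$$
j_{\ell}(u)=-(u^{2}/2)\ee_{\ell}+\ff_{\ell}/\ell+(-1)^{2/\ell}u
$$
is a bijection from $\{u\in\MM_{\ell}\otimes\CC;\,(\Im u)^{2}>0\}$ to $\{Z\in\Om;\,\langle Z,\ee_{\ell}\rangle=1\}$. Let ${\mathcal C}_{\ell}^{+}$ be the component of the positive cone of $\MM_{\ell}$ for which $\Im u\in{\mathcal C}_{\ell}^{+}$ means $j_{\ell}(u)\in\Om^{+}$. The isometry $1_{\UU(\ell)}\oplus(-1_{\MM_{\ell}})$ sends $j_{\ell}(u)$ to $j_{\ell}(-u)$, so it exchanges the components of $\Om$.

By Borcherds \cite[Sect.\,3]{B96}, \cite[Example 13.7]{B98}, there is a holomorphic function $\Phi$ on $\Om^{+}$ such that:
\begin{itemize}
\item[(B1)]
$\Phi(\lambda Z)=\lambda^{-4}\Phi(Z)$ and $\Phi(gZ)=\pm\Phi(Z)$ for $\lambda\in\CC^{*}$, $g\in O^{+}(\LAM)$.
\item[(B2)]
$\Phi(Z)=0$ if and only if $\langle Z,d\rangle=0$ for some $d\in\LAM$ with $d^{2}=-2$.
\item[(B3)]
On $\MM_{\ell}\otimes\RR+i\,{\mathcal C}_{\ell}^{+}$, the function $\Phi_{\ell}=\Phi\circ j_{\ell}$ is an absolutely convergent Fourier series $\sum_{\mu}a_{\ell}(\mu)e^{2\pi i\langle\mu,u\rangle}$ with all $\mu$ in the closure of ${\mathcal C}_{\ell}^{+}$, and $a_{1}(0)=1$.
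\end{itemize}
(That the character in (B1) is quadratic also follows from the generation of $O^{+}(\LAM)$ by reflections \cite[proof of Prop.\,5.6]{GHS}.) The Petersson norm is
\begin{equation}
\label{eqn:Pet}
\|\Phi(Z)\|^{2}=2^{-4}\langle Z,\overline{Z}\rangle^{4}|\Phi(Z)|^{2}.
\end{equation}
Both \eqref{eqn:Pet} and the normalization $a_{1}(0)=1$ agree with \cite{KMY}.

\subsection{The function $\Psi$}
By (B1), $\Phi^{2}$ extends uniquely to an $O(\LAM)$-invariant holomorphic function $\Psi$ on $\Om$, and
\begin{equation}
\label{eqn:weight}
\Psi(\lambda Z)=\lambda^{-8}\Psi(Z).
\end{equation}
Thus $\Psi$ makes sense for any lattice isometric to $\LAM$, without a choice of isometry.

In particular, let $X$ be a $K3$ surface with a free holomorphic involution $\iota$ and a holomorphic $2$-form $\omega\neq0$. The anti-invariant lattice $H_{-}$ is isometric to $\LAM$ and $\omega\in H_{-}\otimes\CC$ \cite[VIII, Sect.\,19]{BHPV}. So $\Psi(\omega)$ is defined, and
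\begin{equation}
\label{eqn:nonzero}
\Psi(\omega)\neq0.
\end{equation}
Indeed, if $d\in H_{-}$ had $d^{2}=-2$ and $\langle\omega,d\rangle=0$, then one of $\pm d$ would be effective by Riemann--Roch. Since $\iota^{*}d=-d$, both would be, which is absurd.

\begin{lemma}
\label{lem:cusp}
Let $\vv\in\LAM$ be primitive isotropic of level $\ell$, and let $\ww_{0},\ww_{1}\in\LAM$ with $\langle\ww_{1},\vv\rangle=0$. Assume that $Z(\tau)=\ww_{0}+\tau\ww_{1}+\tau^{2}\vv$ lies in $\Om$ for $\tau\in i\RR_{>0}$. Then
$$
\lim_{\tau\to+i\infty}\Psi\bigl(Z(\tau)/\langle Z(\tau),\vv\rangle\bigr)=2-\ell.
$$
\end{lemma}

\begin{proof}
We may assume $\vv=\ee_{\ell}$. As $\langle Z(\tau),\vv\rangle$ is a real constant, the argument of $\Psi$ is $j_{\ell}(x+\tau y)$ with fixed $x,y\in\MM_{\ell}\otimes\RR$ and $y^{2}>0$. Applying $1\oplus(-1)$ if necessary, we may assume $y\in{\mathcal C}_{\ell}^{+}$. By (B3), the limit is $a_{\ell}(0)^{2}$, whatever $x$ and $y$ are. For $\ell=1$, this is $1$. To compute $a_{2}(0)$, take $x=0$ and $y=\pm(\ee_{1}+\ff_{1})$. Then $j_{2}(\tau y)$ is orthogonal to the $(-2)$-vector $\ee_{1}-\ff_{1}$, so $a_{2}(0)=0$ by (B2).
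\end{proof}

\section{A polynomial expression of $\Phi^{2}$}
\label{sec:poly}

\subsection{The function $P$ and its degree}
For admissible $(A,B)$, we put
$$
P(A,B):=\Psi(\omega_{(A,B)})\in\CC^{*}.
$$
Both theorems of the introduction will follow from one identity.

\begin{theorem}
\label{thm:P}
For every admissible $(A,B)$, one has $P(A,B)=(2/\pi^{2})^{8}R(A)R(B)$.
\end{theorem}

We first write $\omega$ homogeneously. As usual, a quotient $\Xi/(dF_{1}\wedge\cdots\wedge dF_{r})$ denotes the restriction to a level set of $(F_{1},\ldots,F_{r})$ of any local form $\Upsilon$ with $dF_{1}\wedge\cdots\wedge dF_{r}\wedge\Upsilon=\Xi$. Put $d^{6}x=dx_{1}\wedge\cdots\wedge dx_{6}$. The pullback of $\omega$ to the smooth part of the affine cone over $X_{(A,B)}$ is
\begin{equation}
\label{eqn:Euler}
\pm\Bigl(\sum_{j}x_{j}\frac{\partial}{\partial x_{j}}\Bigr)\,\lrcorner\,\frac{d^{6}x}{df\wedge dg\wedge dh},
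\end{equation}
because this form is invariant under scaling, is killed by contraction with the Euler field, and restricts to $\omega$ on $x_{6}=1$. By \eqref{eqn:weight}, the sign will never matter.

Multiplication of $x_{1},x_{2},x_{3}$ by $t\in\CC^{*}$ is an $\iota$-equivariant isomorphism $X_{(t^{2}A,B)}\to X_{(A,B)}$. By \eqref{eqn:Euler}, it pulls $\omega_{(A,B)}$ back to $t^{3}\omega_{(t^{2}A,B)}$. Hence $P(A,B)=t^{-24}P(t^{2}A,B)$ by \eqref{eqn:weight}. The same holds for $B$, so
\begin{equation}
\label{eqn:degree}
P(\lambda A,\mu B)=\lambda^{12}\mu^{12}P(A,B)\qquad(\lambda,\mu\in\CC^{*}).
\end{equation}

\subsection{Diagonal quadrics and the nodal locus}
Let $W\subset V$ be the set of $(A,B)$ for which $X_{(A,B)}$ is a surface with at most nodes; here $\iota$ may have fixed points. We regard a $3\times6$-matrix $N=(\nn_{1},\ldots,\nn_{6})$ as the point of $V$ with equations $\sum_{j}\nn_{j}x_{j}^{2}=0$. At this point
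\begin{equation}
\label{eqn:det}
R(A)=\det(\nn_{1},\nn_{2},\nn_{3})^{4},\qquad R(B)=\det(\nn_{4},\nn_{5},\nn_{6})^{4},
\end{equation}
as one sees by comparing zero sets, degrees and values at the unit matrix.

\begin{lemma}
\label{lem:nodal}
\begin{itemize}
\item[(1)]
If any two columns of $N$ are independent and any four span $\CC^{3}$, then $N\in W$. If any three are independent, then $X_{N}$ is smooth.
\item[(2)]
$V\setminus W$ is Zariski closed of codimension at least $2$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf (1)} A point $x\in X_{N}$ has at least three non-zero coordinates. If it has four or more, the Jacobian matrix $(2x_{j}\nn_{j})_{j}$ has rank $3$. Otherwise, say $x_{1}=x_{2}=x_{3}=0$ and $x_{6}=1$. Then $\nn_{4},\nn_{5},\nn_{6}$ span a plane, which contains none of $\nn_{1},\nn_{2},\nn_{3}$. Write the equations in the basis $\nn_{1},\nn_{4},\nn_{5}$ of $\CC^{3}$. Near $x$, the last two express $x_{4},x_{5}$ as holomorphic functions of $x_{1},x_{2},x_{3}$. The first reads $c_{1}x_{1}^{2}+c_{2}x_{2}^{2}+c_{3}x_{3}^{2}=0$ with $c_{1}c_{2}c_{3}\neq0$, so $x$ is a node.

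{\bf (2)} Let $S\subset X_{(A,B)}$ be the subscheme cut out by the $3\times3$-minors of the Jacobian matrix, and let $x\in S$. If the rank at $x$ is $2$, then $X_{(A,B)}$ is locally given by one equation in $\CC^{3}$, and the Zariski tangent space $T_{x}S$ is the kernel of its Hessian. If the rank is smaller, the minors vanish to second order and $T_{x}S\neq0$. Thus $(A,B)\notin W$ exactly when $T_{x}S\neq0$ for some $x\in S$. This is a Zariski closed condition in $\PP^{5}\times V$, so $V\setminus W$ is a Zariski closed cone.

If this cone had a component of codimension $1$, it would contain the zero set of a non-constant homogeneous polynomial, and hence a hypersurface in the space of matrices $N$. But by (1), every $N\notin W$ has a $3\times2$- or $3\times4$-submatrix of non-maximal rank, and these conditions have codimension $2$.
\end{proof}

\subsection{Limits of $P$}
Let $U\subset V$ be the set of admissible $(A,B)$ with $X_{(A,B)}$ smooth. It is Zariski open, and non-empty by Lemma~\ref{lem:nodal}\,(1) and \eqref{eqn:det}. Over $U$, the lattices $H_{-}$ form a local system and the periods of $\omega$ vary holomorphically. Hence $P$ is holomorphic on $U$.

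We use Brieskorn's theorem on simultaneous resolution \cite{Br66}, \cite{Br68} (see also \cite[Th.\,4.28]{KM}). Consider a flat family of surface germs over a disc, smooth except for an RDP $p$ of the central fiber. After a base change $t\mapsto t^{n}$, it has a proper modification which is smooth over the disc, is an isomorphism away from $p$, and induces the minimal resolution of the central fiber.

\begin{lemma}
\label{lem:limit}
Let $\gamma$ be a holomorphic map from a disc $\varDelta$ to $V$. Assume that $\gamma(t)\in U$ for $t\neq0$ and that $X_{\gamma(0)}$ is a surface with at most RDP's. Then $P(\gamma(t))$ has a finite limit as $t\to0$. If $\gamma(0)$ is admissible, the limit is $P(\gamma(0))$.
\end{lemma}

\begin{proof}
The complete intersections $X_{\gamma(t)}$ form a flat family. Shrink $\varDelta$, make a common base change, and resolve simultaneously at each singular point of $X_{\gamma(0)}$. We obtain a smooth proper family $(\Xt_{t})_{t\in\varDelta}$ in which only the central fiber has changed. The residues $\omega_{t}$ form a nowhere vanishing relative $2$-form outside the exceptional curves. These have codimension $2$ in the total space, so the form extends without zeros.

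Identify all $H^{2}(\Xt_{t},\ZZ)$ by a topological trivialization. The class of $\omega_{t}$ is then continuous on $\varDelta$. The involution $\iota^{*}$ is locally constant on the connected set $\varDelta\setminus\{0\}$, hence constant; let $H\cong\LAM$ be its anti-invariant lattice. By continuity $\omega_{0}\in H\otimes\CC$. Also $\langle\omega_{0},\omega_{0}\rangle=0$ and $\langle\omega_{0},\overline{\omega}_{0}\rangle>0$, since $\omega_{0}$ is a non-zero holomorphic $2$-form. So $\omega_{0}$ is in the domain of $\Psi$ for the lattice $H$, and $\Psi(\omega_{t})\to\Psi(\omega_{0})$.

If $\gamma(0)$ is admissible, $\iota$ exchanges the singular points in pairs. Choose the resolution at one point of each pair, and transport it to the other by $\iota$. Then $\iota$ acts on the whole resolved family. Hence $H$ is the anti-invariant lattice of $\Xt_{0}$, and $\Psi(\omega_{0})=P(\gamma(0))$.
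\end{proof}

\subsection{A comparison of $P$ and the resultants}

\begin{proposition}
\label{prop:P}
There is a constant $\cc\neq0$ such that $P(A,B)=\cc\,R(A)R(B)$ for every admissible $(A,B)$.
\end{proposition}

\begin{proof}
{\em (Step 1)} We show that $P$ is a polynomial. By Lemma~\ref{lem:nodal}\,(2), outside an algebraic subset of codimension at least $2$ in $V$, the set $V\setminus U$ is a smooth hypersurface contained in $W$. Take local coordinates $(t,w)$ in which this hypersurface is $t=0$, and expand $P=\sum_{n\in\ZZ}p_{n}(w)t^{n}$. Lemma~\ref{lem:limit}, applied for each fixed $w$, gives $p_{n}=0$ for $n<0$. So $P|_{U}$ extends across the hypersurface, and then to all of $V$ by Hartogs' theorem. By \eqref{eqn:degree}, this entire function is a polynomial of bidegree $(12,12)$. It agrees with $P$ at every admissible point, by Lemma~\ref{lem:limit} applied to a line joining that point to a point of $U$.

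{\em (Step 2)} By \eqref{eqn:nonzero}, the zeros of this polynomial lie in
$$
\{R(A)=0\}\cup\{R(B)=0\}\cup(V\setminus W).
$$
The last set contains no hypersurface, and $R$ is irreducible. Hence $P=\cc\,R(A)^{a}R(B)^{b}$ with $\cc\neq0$. Since $\deg R=12$, we get $a=b=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
Combine Proposition~\ref{prop:P} with the value of $\cc$ found in Proposition~\ref{prop:c} below.
\end{proof}

\section{The Petersson norm and the tube domain expression}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By \eqref{eqn:Pet}, we have $\|\Phi(Y_{(A,B)})\|^{2}=2^{-4}\langle\omega,\overline{\omega}\rangle^{4}|P(A,B)|$. Substitute Theorem~\ref{thm:P} and note that $2^{-4}(2/\pi^{2})^{8}=(2/\pi^{4})^{4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Since $\vv/\ell$ and $\vv'/\ell$ pair integrally with $H_{-}$, we have $H_{-}=(\ZZ\vv+\ZZ\vv')\oplus L$. An even indefinite $2$-elementary lattice is determined by its signature, its discriminant, and whether its discriminant form is integer-valued \cite[Th.\,3.6.2]{Nik80}. These data agree for $L$ and $\MM_{\ell}$, so there is an isometry $\alpha\colon L\to\MM_{\ell}$. The relations $\langle\omega,\omega\rangle=0$ and $\langle\omega,\overline{\omega}\rangle>0$ give
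$$
\omega/\langle\omega,\vv\rangle=-(z^{2}/2)\vv+\vv'/\ell+z,\qquad(\Im z)^{2}>0.
$$
Hence one of $\pm\alpha$ satisfies $\Im\alpha(z)\in{\mathcal C}_{\ell}^{+}$. For any such $\alpha$, extend $(-1)^{2/\ell}\alpha$ to an isometry $H_{-}\to\LAM$ by $\vv\mapsto\ee_{\ell}$, $\vv'\mapsto\ff_{\ell}$. It sends $\omega/\langle\omega,\vv\rangle$ to $j_{\ell}(\alpha(z))$. Thus $\alpha(z)$ represents the period, and
$$
\Phi_{\ell}(\alpha(z))^{2}=\Psi(\omega/\langle\omega,\vv\rangle)=\langle\omega,\vv\rangle^{8}P(A,B).
$$
Theorem~\ref{thm:P} finishes the proof.
\end{proof}

\section{Kummer surfaces and the constant}
\label{sec:const}

\subsection{Jacobi's functions and the Kummer construction}
We recall two classical facts. For $0<k<1$, put
$$
K=K(k)=\int_{0}^{\pi/2}\frac{d\theta}{\sqrt{1-k^{2}\sin^{2}\theta}},
\qquad
K'=K(\sqrt{1-k^{2}}),
\qquad
\tau=iK'/K.
$$
Then $\tau$ ranges over $i\RR_{>0}$, and $K\to\pi/2$, $\tau\to+i\infty$ as $k\to0$. Let $E=\CC/4K(\ZZ+\tau\ZZ)$. By \cite[Chap.\,XXII]{WW}, Jacobi's functions $(\sn,\cn,\dn)$ identify the complement $E^{o}\subset E$ of their four poles with the affine curve $\{(r_{1},r_{2},r_{3});\,r_{1}^{2}+r_{2}^{2}=k^{2}r_{1}^{2}+r_{3}^{2}=1\}$, and $\sn'=\cn\cdot\dn$. The substitutions
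\begin{equation}
\label{eqn:signs}
u\mapsto-u,\qquad u\mapsto u+2iK',\qquad\sigma\colon u\mapsto2iK'-u
\end{equation}
multiply $(\sn,\cn,\dn)$ by the signs $(-,+,+)$, $(+,-,-)$, $(-,-,-)$, respectively.

With $iK'$ as the origin, $\sigma$ is the inversion of $E$. So the minimal resolution ${\rm Km}$ of $(E\times E)/(\sigma\times\sigma)$ is a Kummer surface. Pulling back to the blow-up of the sixteen fixed points and pushing forward along the double cover defines
$$
\phi\colon H^{2}(E\times E,\ZZ)\to H^{2}({\rm Km},\ZZ).
$$
This map doubles the intersection form, and its image is primitive (\cite{Nik75}, \cite[VIII, Sect.\,5]{BHPV}).

\subsection{The value of $\cc$}

\begin{proposition}
\label{prop:c}
The constant in Proposition~\ref{prop:P} is $\cc=(2/\pi^{2})^{8}$.
\end{proposition}

\begin{proof}
{\em (Step 1)} Put
$$
q_{1}=x_{1}^{2}+x_{6}^{2},\quad
q_{2}=x_{2}^{2}+k^{2}x_{6}^{2},\quad
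q_{3}=x_{4}^{2}+x_{3}^{2},\quad
q_{4}=x_{5}^{2}+k^{2}x_{3}^{2}
$$
and $(f,g,h)=(q_{1}-q_{2},\,q_{3}-q_{4},\,q_{1}-q_{3})$. With $m=1-k^{2}$, the matrix of these equations is
$$
N=\begin{pmatrix}
1&-1&0&0&0&m\\
0&0&m&1&-1&0\\
1&0&-1&-1&0&1
\end{pmatrix}.
$$
Its columns are six distinct points of $\PP^{2}$. Three lie on one coordinate line, three on another, and none on both. Hence $N\in W$ by Lemma~\ref{lem:nodal}\,(1). Both determinants in \eqref{eqn:det} equal $-m$. So $N$ is admissible, and Proposition~\ref{prop:P} gives
\begin{equation}
\label{eqn:value}
\Psi(\omega_{N})=\cc\,m^{8}.
\end{equation}

{\em (Step 2)} The slice $q_{1}=1$ of the affine cone over $X_{N}$ is $\{q_{1}=q_{2}=q_{3}=q_{4}=1\}$. It is identified with $E^{o}\times E^{o}$ by
$$
x=(\cn u,\ \dn u,\ \sn u',\ \cn u',\ \dn u',\ \sn u).
$$
Its quotient by $x\mapsto-x$, that is, by $\sigma\times\sigma$, is the open set $q_{1}\neq0$ of $X_{N}$. A birational map of $K3$ surfaces is an isomorphism, so $\Xt_{N}={\rm Km}$. By \eqref{eqn:signs}, $\iota$ is induced by $(u,u')\mapsto(-u,u'+2iK')$, which acts as $-1$ on $H^{1}(E)\otimes H^{1}(E)$. By \eqref{eqn:Euler} and Euler's identity for the quadratic form $q_{1}$, the pullback of $\omega_{N}$ to the slice is
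\begin{equation}
\label{eqn:pullback}
\pm\frac{2\,d^{6}x}{dq_{1}\wedge dq_{2}\wedge dq_{3}\wedge dq_{4}}
=\pm\frac{2\,dx_{6}\wedge dx_{3}}{16\,x_{1}x_{2}x_{4}x_{5}}
=\pm\frac{du\wedge du'}{8}.
\end{equation}

{\em (Step 3)} Write $u=4K(\xi+\tau\eta)$ and $u'=4K(\xi'+\tau\eta')$ with $\xi,\eta,\xi',\eta'\in\RR/\ZZ$. In these coordinates $\sigma$ and $\iota$ do not depend on $k$. So we may identify the lattices $H_{-}$ for all $k$, and
$$
\ww_{0}=\phi(d\xi\wedge d\xi'),\qquad
\ww_{1}=\phi(d\xi\wedge d\eta'+d\eta\wedge d\xi'),\qquad
\vv=\phi(d\eta\wedge d\eta')
$$
are fixed vectors of $H_{-}$. By the properties of $\phi$, the vector $\vv$ is primitive and isotropic, $\langle\ww_{1},\vv\rangle=0$, and $\langle\ww_{0},\vv\rangle=\pm2$. Since the cover has degree $2$, $\phi$ sends the class of \eqref{eqn:pullback} to $2\omega_{N}$. Therefore
$$
\omega_{N}=\pm K^{2}(\ww_{0}+\tau\ww_{1}+\tau^{2}\vv),
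\qquad
\langle\omega_{N},\vv\rangle=\pm2K^{2}.
$$
By \eqref{eqn:weight} and \eqref{eqn:value},
$$
\Psi\bigl(\omega_{N}/\langle\omega_{N},\vv\rangle\bigr)=\cc\,m^{8}(2K^{2})^{8}.
$$
Let $k\to0$. The right side tends to $\cc\,(\pi^{2}/2)^{8}$, which is not zero. The left side tends to $0$ or $1$ by Lemma~\ref{lem:cusp}. Hence $\cc\,(\pi^{2}/2)^{8}=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHPV}
Barth, W., Hulek, K., Peters, C., Van de Ven, A.,
{\em Compact Complex Surfaces}, 2nd ed., Springer (2004).

\bibitem{B96}
Borcherds, R.E.,
{\em The moduli space of Enriques surfaces and the fake monster Lie superalgebra},
Topology {\bf 35} (1996), 699--710.

\bibitem{B98}
Borcherds, R.E.,
{\em Automorphic forms with singularities on Grassmannians},
Invent. Math. {\bf 132} (1998), 491--562.

\bibitem{Br66}
Brieskorn, E.,
{\em \"Uber die Aufl\"osung gewisser Singularit\"aten von holomorphen Abbildungen},
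Math. Ann. {\bf 166} (1966), 76--102.

\bibitem{Br68}
Brieskorn, E.,
{\em Die Aufl\"osung der rationalen Singularit\"aten holomorpher Abbildungen},
Math. Ann. {\bf 178} (1968), 255--270.

\bibitem{GKZ}
Gelfand, I.M., Kapranov, M.M., Zelevinsky, A.V.,
{\em Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser (1994).

\bibitem{GHS}
Gritsenko, V., Hulek, K., Sankaran, G.K.,
{\em Abelianisation of orthogonal groups and the fundamental group of modular varieties},
J. Algebra {\bf 322} (2009), 463--478.

\bibitem{Igusa}
Igusa, J.,
{\em Modular forms and projective invariants},
Amer. J. Math. {\bf 89} (1967), 817--855.

\bibitem{KMY}
Kawaguchi, S., Mukai, S., Yoshikawa, K.-I.,
{\em Resultants and the Borcherds $\Phi$-function},
Amer. J. Math. {\bf 140} (2018), 1471--1519. Numbering refers to arXiv:1308.6454.

\bibitem{KM}
Koll\'ar, J., Mori, S.,
{\em Birational Geometry of Algebraic Varieties}, Cambridge Univ. Press (1998).

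\bibitem{LRZ}
Lachaud, G., Ritzenthaler, C., Zykin, A.,
{\em Jacobians among abelian threefolds: a formula of Klein and a question of Serre},
Math. Res. Lett. {\bf 17} (2010), 323--333.

\bibitem{Loo}
Looijenga, E.,
{\em Invariants of quartic plane curves as automorphic forms},
arXiv:math/0505532.

\bibitem{MR}
Maillot, V., R\"ossler, D.,
{\em Formes automorphes et th\'eor\`emes de Riemann--Roch arithm\'etiques},
Ast\'erisque {\bf 328} (2009), 237--253.

\bibitem{Nik75}
Nikulin, V.V.,
{\em On Kummer surfaces},
Math. USSR Izv. {\bf 9} (1975), 261--275.

\bibitem{Nik80}
Nikulin, V.V.,
{\em Integral symmetric bilinear forms and some of their applications},
Math. USSR Izv. {\bf 14} (1980), 103--167.

\bibitem{Sterk}
Sterk, H.,
{\em Compactifications of the period space of Enriques surfaces I},
Math. Z. {\bf 207} (1991), 1--36.

\bibitem{WW}
Whittaker, E.T., Watson, G.N.,
{\em A Course of Modern Analysis}, 4th ed., Cambridge Univ. Press (1927).

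\end{thebibliography}

\end{document}
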